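\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{An explicit endomorphism of the Jiang--Su algebra\\ with no conditional expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-40pt}

\begin{abstract}
We give a short proof of Sato's theorem that the Jiang--Su algebra $\cZ$, and with it every unital nuclear $\cZ$-absorbing \Cs{}, has a unital endomorphism with no conditional expectation. The endomorphism is defined by an explicit formula on $\cZ\cong\cZ^{\otimes\infty}$, and the proof rests on Kadison's transitivity theorem. The same formula applies to the infinite tensor power of any noncommutative unital \Cs{}, which gives new examples of \Cs s that are not transportable in $\cO_2$.
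\end{abstract}

\section{Introduction}\label{Sec1}
Kirchberg asked whether the CAR algebra has a unital endomorphism whose range is not the range of a conditional expectation (\cite{EK}; we follow the account in \cite{Sat}). For simple $\cO_\infty$-absorbing \Cs s, endomorphisms without conditional expectations were obtained by Suzuki from amenable actions of free groups \cite[Theorem 5.1]{Suz}. Sato \cite{Sat} answered Kirchberg's question by producing such an endomorphism of the Jiang--Su algebra $\cZ$, which passes to $\cZ$-absorbing algebras by tensoring.

Sato's proof, the only earlier one known to us, goes through classification. He builds connecting maps between dimension drop algebras that do have conditional expectations, and identifies the resulting inductive limits with $\cZ$ and with UHF algebras. This yields expectationless embeddings of $\cZ$ into two UHF algebras of coprime types. These are joined by an asymptotic unitary equivalence, and the outcome is carried back into $\cZ$ by an embedding theorem of R{\o}rdam and Winter \cite{RW}.

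Here we replace all of these steps by one formula. We choose two self-adjoint elements $h,k\in\cZ$ with prescribed values on four vectors, write $h_n$, $k_n$ for their copies in the $n$th factor of $\cZ^{\otimes\infty}$, and put
\[
\varphi=\lim_{n\to\infty}\Ad\bigl(e^{ik_1h_2}\,e^{ik_2h_3}\cdots e^{ik_nh_{n+1}}\bigr).
\]
A conditional expectation for $\varphi$ would send $h_1$ to an element that distinguishes, by a fixed amount, two product states differing only in an arbitrarily distant factor. No such element exists. This proves the theorem below, which is \cite[Theorem 1.1]{Sat} with nuclearity removed and complete positivity weakened to positivity.

\begin{theorem}\label{Thm1.1}
\leavevmode
\begin{itemize}
\item[\rm (i)] The Jiang--Su algebra $\cZ$ has a unital endomorphism with no positive left inverse, and in particular with no conditional expectation.
\item[\rm (ii)] Let $A$ and $B$ be unital $\cZ$-absorbing \Cs s such that $B$ embeds unitally into $A$. Then some unital embedding of $B$ into $A$ has no positive left inverse, and in particular no conditional expectation.
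\end{itemize}
\end{theorem}

The proof uses two published results.
\begin{itemize}
\item[(K)] \emph{Kadison's transitivity theorem} (\cite{Kad}, \cite[Theorem 5.2.2]{Mur}). Given an irreducible representation of a \Cs{} $D$ on $H$, a finite-dimensional subspace $K\subset H$ and a self-adjoint $T\in B(H)$, some self-adjoint element of $D$ agrees with $T$ on $K$.
\item[(JS)] \emph{Jiang and Su} \cite{JS}. The algebra $\cZ$ is unital, simple and infinite-dimensional, and $\cZ\cong\cZ^{\otimes\infty}$.
\end{itemize}

Several ideas are borrowed. On UHF algebras, limits of the above shape are the localized endomorphisms that arise from Cuntz's correspondence between unitaries and endomorphisms of $\cO_n$ \cite{Cun}; see \cite[Section 2.2]{CS}. Pulling an element back through the finite products of unitaries, as in Lemma \ref{Lem3.1}, is used in \cite[Section 3]{CS} to test surjectivity. Our unitaries imitate the controlled gates of quantum computation. An expectation is ruled out by a failure of continuity in \cite[Proposition 2.2 (i)]{Sat}, there for dimension drop algebras. Finally, the deduction of (ii) from (i) and the argument of Section \ref{Sec4} are Sato's, and we include them for completeness.

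\medskip

We fix some terminology. Tensor products are minimal, unital \Cs s are nonzero, and $\Ad u(x)=uxu^*$. A \Cs{} $A$ is \emph{$\cZ$-absorbing} if $A\cong A\otimes\cZ$. Let $\varphi\colon B\to A$ be an embedding, that is, an injective $*$-homomorphism. A \emph{positive left inverse} of $\varphi$ is a positive linear map $E\colon A\to B$ with $E\circ\varphi=\id_B$. It is called a \emph{conditional expectation} for $\varphi$ if it is also completely positive and contractive. A left inverse of a unital embedding is automatically unital.

\section{A chain of controlled unitaries}\label{Sec2}
Let $D$ be a unital \Cs{} with an irreducible representation on a Hilbert space $H$ of dimension at least $4$. We omit the representation from the notation.

Choose orthonormal vectors $\xi_0,\xi_1,\eta_0,\eta_1\in H$, and let $K$ be their span. Let $p$ be the projection onto $\C\xi_1+\C\eta_1$ and $q$ the projection onto $\C(\eta_0-\eta_1)$. By (K), there are self-adjoint elements $h,k\in D$ that agree on $K$ with $p$ and $\pi q$, respectively. Then $K$ is invariant under $k$, so $e^{ik}$ acts on $K$ as $e^{i\pi q}=1-2q$, which exchanges $\eta_0$ and $\eta_1$. Hence
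\begin{equation}\label{Eq1}
h\xi_s=s\xi_s,\qquad h\eta_s=s\eta_s,\qquad k\xi_s=0,\qquad e^{isk}\eta_0=\eta_s\qquad(s=0,1).
\end{equation}

Put $C=D^{\otimes\infty}$. Let $C_n\subset C$ be the product of the first $n$ factors, which is represented on $H^{\otimes n}$. For $d\in D$, let $d_n\in C$ be the copy of $d$ in the $n$th factor.

\begin{definition}\label{Def2.1}
For $n\in\N$, define unitaries in $C_{n+1}$ by
\[
u_n=\exp(ik_nh_{n+1}),\qquad U_n=u_1u_2\cdots u_n .
\]
Since $u_m$ commutes with $C_n$ for $m>n$, the maps $\Ad U_m$, $m\geq n$, all agree on $C_n$. They therefore determine a unital isometric endomorphism $\varphi$ of $C$ with
\begin{equation}\label{Eq2}
\varphi(a)=U_naU_n^*\qquad(a\in C_n,\ n\in\N).
\end{equation}
\end{definition}

These unitaries carry the index $s$ from the $n$th factor down to the first.

\begin{lemma}\label{Lem2.2}
For $n\geq2$ and $s=0,1$, we have
\[
U_{n-1}\bigl(\eta_0^{\otimes(n-1)}\otimes\xi_s\bigr)=\eta_s^{\otimes(n-1)}\otimes\xi_s\quad\text{in }H^{\otimes n}.
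\]
\end{lemma}
\begin{proof}
If $h\zeta=s\zeta$, then $k\otimes h$ acts on $H\otimes\zeta$ as $sk\otimes1$, so \eqref{Eq1} gives
\[
\exp(ik\otimes h)(\eta_0\otimes\zeta)=e^{isk}\eta_0\otimes\zeta=\eta_s\otimes\zeta .
\]
Apply this to $u_{n-1}$ with $\zeta=\xi_s$, and then to $u_{n-2},\dots,u_1$ in turn with $\zeta=\eta_s$.
\end{proof}

\section{Embeddings with no positive left inverse}\label{Sec3}
We keep the notation of Section \ref{Sec2}. For $n\geq2$ and $s=0,1$, let $\omega_{n,s}$ be the product state of $C$ given by the vector $\xi_s$ in the $n$th factor and by $\eta_0$ in every other factor.

\begin{lemma}\label{Lem3.1}
If $\sigma$ is a state of $C$ with $\sigma\circ\varphi=\omega_{n,s}$, then $\sigma(h_1)=s$.
\end{lemma}
\begin{proof}
By \eqref{Eq2}, the state $\rho=\sigma\circ\Ad U_n$ agrees with $\omega_{n,s}$ on $C_n$. Thus
\[
\rho\bigl((k_nh_{n+1})^2\bigr)\leq\|h\|^2\rho(k_n^2)=\|h\|^2\|k\xi_s\|^2=0 .
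\]
So the self-adjoint element $k_nh_{n+1}$ annihilates the GNS vector of $\rho$, and $u_n$ fixes that vector. The element $x=U_{n-1}^*h_1U_{n-1}$ lies in $C_n$, and therefore
\[
\sigma(h_1)=\rho(U_n^*h_1U_n)=\rho(u_n^*xu_n)=\rho(x)=\omega_{n,s}(x).
\]
By Lemma \ref{Lem2.2}, $\omega_{n,s}(x)=\langle h\eta_s,\eta_s\rangle=s$.
\end{proof}

\begin{proposition}\label{Prop3.2}
The endomorphism $\varphi$ of $C=D^{\otimes\infty}$ has no positive left inverse.
\end{proposition}
\begin{proof}
Suppose that $E$ is one, and put $b=E(h_1)$. Lemma \ref{Lem3.1} applies to the state $\sigma=\omega_{n,s}\circ E$, so $\omega_{n,s}(b)=s$ for all $n\geq2$ and $s=0,1$. Choose $n\geq2$ and $a\in C_{n-1}$ with $\|b-a\|<1/2$. Since $\omega_{n,0}$ and $\omega_{n,1}$ agree on $C_{n-1}$, we reach the contradiction
\[
1=|(\omega_{n,1}-\omega_{n,0})(b-a)|\leq2\|b-a\|<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1.1}]
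(i) By (JS), the irreducible representations of $\cZ$ are faithful, hence infinite-dimensional. So Proposition \ref{Prop3.2} applies with $D=\cZ$, and $C\cong\cZ$.

(ii) Let $\iota\colon B\to A$ be a unital embedding, and let $\varphi$ be as in (i). Then $\iota\otimes\varphi$ embeds $B\otimes\cZ\cong B$ unitally into $A\otimes\cZ\cong A$. If it had a positive left inverse $E$, then for any state $\omega$ of $B$ the map
\[
z\longmapsto(\omega\otimes\id)\bigl(E(1_A\otimes z)\bigr)
\]
would be a positive left inverse of $\varphi$, because $E(1_A\otimes\varphi(z))=1_B\otimes z$. This contradicts (i).
\end{proof}

\begin{corollary}\label{Cor3.3}
Let $B$ and $D$ be unital \Cs s, with $D$ noncommutative. Then $B\otimes D^{\otimes\infty}$ has a unital endomorphism with no positive left inverse. This covers the CAR algebra and all unital $\cZ$-absorbing \Cs s.
\end{corollary}
\begin{proof}
The algebra $D$ has an irreducible representation of dimension at least $2$, whose tensor square is an irreducible representation of $D\otimes D$ of dimension at least $4$. Proposition \ref{Prop3.2} gives an endomorphism $\varphi$ of $(D\otimes D)^{\otimes\infty}\cong D^{\otimes\infty}$. The proof of Theorem \ref{Thm1.1} (ii) then applies to $\id_B\otimes\varphi$. For the last statement, take $B=\C$ and $D=M_2$, or take $D=\cZ$.
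\end{proof}

The CAR algebra shows where the construction comes from. For $D=M_4$ we have $h=p$ and $k=\pi q$, and $u_n$ is a permutation matrix, the Toffoli gate. Label $\xi_s$ by $(0,s)$ and $\eta_s$ by $(1,s)$ in $(\Z/2\Z)^2$. On the diagonal subalgebra, $\varphi$ is then composition with the map
\[
(t_n,c_n)_{n\in\N}\longmapsto(t_n,y_n)_{n\in\N},\qquad y_n=c_n+t_nc_{n+1},
\]
and $h_1$ is the coordinate $c_1$. If the first zero of $t$ occurs at place $n$, then $c_1=y_1+\dots+y_n$. Thus $c_1$ is determined by $(t,y)$ on a dense set, but this function has no continuous extension to the points with $t=(1,1,\dots)$.

\section{Transportability in $\cO_2$}\label{Sec4}
Kirchberg's question arose from the following notion (\cite{EK}; see \cite[Section 4]{Sat}).

\begin{definition}\label{Def4.1}
Let $A$ be a unital separable nuclear \Cs{}. A unital embedding $\iota\colon A\to\cO_2$ is \emph{in general position} if $\iota(A)'\cap\cO_2$ contains a unital copy of $\cO_2$. We call $A$ \emph{transportable in $\cO_2$} if any two unital embeddings in general position differ by an automorphism of $\cO_2$.
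\end{definition}

The case $D=\cZ$ of the next result is \cite[Theorem 4.2]{Sat}. The case $B=\C$, $D=M_2\oplus\C$ gives a non-transportable AF algebra that has a character, and so is not $\cZ$-absorbing.

\begin{theorem}\label{Thm4.2}
Let $B$ and $D$ be unital separable nuclear \Cs s, with $D$ noncommutative. Then $A=B\otimes D^{\otimes\infty}$ is not transportable in $\cO_2$.
\end{theorem}
\begin{proof}
By a theorem of Kirchberg \cite[Theorem 6.3.12]{Ror}, every separable nuclear \Cs{} has an embedding into $\cO_2$ with a conditional expectation. Let $\iota$ be such an embedding of $A$, with expectation $E$. Every nonzero corner of $\cO_2$ is isomorphic to $\cO_2$, and so is $\cO_2\otimes\cO_2$ (see \cite{Ror}). Cutting down by $\iota(1_A)$, we may therefore assume that $\iota$ is unital. Replacing $\iota$ by $\iota(\cdot)\otimes1$ and $E$ by $E\otimes\omega$ for a state $\omega$ of $\cO_2$, we may also assume that $\iota$ is in general position.

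Let $\psi$ be the endomorphism of $A$ from Corollary \ref{Cor3.3}. Then $\iota\circ\psi$ is in general position as well. If $\iota\circ\psi=\alpha\circ\iota$ for an automorphism $\alpha$ of $\cO_2$, then $E\circ\alpha^{-1}\circ\iota$ is a positive left inverse of $\psi$, which is impossible.
\end{proof}

\end{document}
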